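\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\alg}{ALG}
\newcommand{\E}{\mathbb{E}}

\title{Prophet Secretary: Uniformly Random Thresholds Surpass $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Prophet Secretary problem, an algorithm is shown independent random values in a uniformly random order, may stop at one of them, and competes against their expected maximum. Azar, Chiplunkar, and Kaplan proved that a competitive ratio larger than $1-1/e+1/400$ is achievable. We give a proof of their theorem that consists of two lemmas of a few lines each and some algebra with quadratics. The algorithm draws its thresholds uniformly between zero and the expected maximum, and uses them in decreasing order. It is $0.644$-competitive for all distributions and every number of values. The proof needs no classification of instances, no limiting argument, no tie-breaking rule, and no numerical optimization. We also show that it yields the exact competitive ratio of this algorithm.
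\end{abstract}

\section{Introduction}

The Prophet Inequality of Krengel and Sucheston \cite{KS} compares an online algorithm with a prophet who sees the future. Samples of independent non-negative random variables $X_1,\ldots,X_n$ with known distributions arrive one at a time. The algorithm may keep one sample as its profit, and a sample that it passes over is lost. It is called \textit{$c$-competitive} if its expected profit is at least $c\cdot\E[\max_iX_i]$ on every instance. When an adversary orders the samples, the best possible $c$ is $1/2$, and the fixed threshold $\E[\max_iX_i]/2$ attains it \cite{KW}. Threshold algorithms are of particular interest because a threshold can be read as a price offered to an arriving customer.

Esfandiari, Hajiaghayi, Liaghat, and Monemizadeh \cite{EHLM} introduced the Prophet Secretary problem, in which the order is uniformly random, and obtained the ratio $1-1/e\approx0.6321$. Azar, Chiplunkar, and Kaplan \cite{ACK} were the first to do better: their main theorem gives a ratio larger than $1-1/e+1/400\approx0.6346$. Considerably larger ratios are known today. Our aim is to prove the theorem of Azar et al.\ with as little work as possible.

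\subsection{Our results}

We analyze the following algorithm, which has no parameters.
\begin{quote}
\textsc{Uniform}: Draw $n$ numbers independently and uniformly from $[0,\E[\max_iX_i]]$, and sort them as $\alpha_1\geq\cdots\geq\alpha_n$. Stop in the first round $k$ whose sample is at least $\alpha_k$.
\end{quote}
In the language of continuous arrival times $t\in[0,1]$, this is the linear threshold $(1-t)\cdot\E[\max_iX_i]$, which Feng, Jin, Wu, and Xiang \cite{FJWX} analyzed for identically distributed variables. We allow arbitrary distributions. Define
\[f(\mu)=1-\mu+\mu^2-\frac{\mu^2}{2(1+\mu)}\qquad\text{and}\qquad c^*=\min_{0\leq\mu\leq1}f(\mu)\text{.}\]

\begin{theorem}\label{thm_alg}
\textsc{Uniform} is $c^*$-competitive for the Prophet Secretary problem, and
\[c^*>0.644>1-1/e+1/400\text{.}\]
\end{theorem}

Our second result, which is not needed for the first, says that the analysis loses nothing in the worst case.

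\begin{theorem}\label{thm_hardness}
\textsc{Uniform} is not $c$-competitive for any $c>c^*$.
\end{theorem}

\subsection{Our techniques}

Normalize $\E[\max_iX_i]$ to $1$, and split the profit into its part above $1$ and its part below $1$. Call the threshold at which the algorithm stops the \textit{price}. A low price means that the algorithm waited long, so it had a good chance to collect the part above $1$. A high price is itself a lower bound on the part below $1$. To make this trade-off precise, we fix everything except the threshold offered to the largest sample. What remains is a question about one uniform point falling in one interval.

These ingredients have precedents. Bounding the excess over a threshold by the chance that the algorithm is still running is standard \cite{KW,EHLM,EHKS}. The form in Lemma \ref{lem_above}, which cuts at the highest threshold, appears in Feng et al.\ \cite[Section 3.1]{FJWX} and Li \cite[Section 3]{Li}. The conditioning in Lemma \ref{lem_below} is used by Li \cite[Theorem 4.1(2)]{Li} for one case in the computer-assisted analysis of an adaptive algorithm. Our contribution is the observation that, for uniform thresholds, these two steps alone handle every instance, combine in closed form, and give the exact ratio.

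\subsection{Related Work}

\noindent\textbf{Algorithms that use the distributions:} After \cite{ACK}, the ratio was raised to $0.669$ by Correa, Saona, and Ziliotto \cite{CSZ}, to $0.6724$ by Harb \cite{Harb}, and to $0.688$ by Chen, Huang, Li, and Tang \cite{CHLT}. Giambartolomei, Mallmann-Trenn, and Saona \cite{GMS} proved an upper bound of $0.7235$.

\smallskip
\noindent\textbf{Algorithms that use only the expected maximum:} The algorithm of \cite{EHLM} is of this kind, as is its continuous-time version by Ehsani, Hajiaghayi, Kesselheim, and Singla \cite{EHKS}. Feng et al.\ \cite{FJWX} reached $0.6902$ with a better threshold curve. Li \cite{Li} reached $0.7005$ by also comparing each sample with the earlier ones. The result closest to ours is a second, simpler bound of Feng et al.: they report a one-page analysis showing that a curve with two linear segments achieves $0.6385$. Theorem \ref{thm_alg} shows that one segment, with no breakpoint or slope to choose, suffices for a larger guarantee.

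\subsection{Organization of the paper}

Section \ref{sec_prelim} fixes the model, and Section \ref{sec_old} recalls what some earlier proofs require. Theorem \ref{thm_alg} is proved in Section \ref{sec_alg}, and Theorem \ref{thm_hardness} in Section \ref{sec_hardness}.

\section{Preliminaries}\label{sec_prelim}

We work in the model of \cite{ACK}. The variables $X_1,\ldots,X_n$ are independent and non-negative, and they may have atoms. We write $X=\max_iX_i$ and scale so that $\E[X]=1$. A uniformly random permutation $\sigma$ is drawn independently of the samples. In round $k$ the algorithm announces a threshold $\alpha_k$, and it stops with profit $X_{\sigma(k)}$ if $X_{\sigma(k)}\geq\alpha_k$. It is told neither $\sigma$ nor the rejected values.

Let $V$ denote the profit, which is $0$ if no sample is picked, and let $\alg=\E[V]$. We write $x^+=\max(x,0)$, so that $x=\min(x,1)+(x-1)^+$. Define
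\[\mu=\E[\min(X,1)]\in[0,1]\text{,}\qquad\text{so that}\qquad\E[(X-1)^+]=1-\mu\text{.}\]

\section{Overview of the earlier analyses}\label{sec_old}

This section serves only for comparison, since our proof uses no earlier result. Azar et al.\ \cite{ACK} divide the instances into three classes, and design and analyze a threshold sequence for each. They then tune four constants numerically, and remove an $O(1/n)$ error by adding dummy variables. Correa et al.\ \cite{CSZ} use quantiles of $X$ as thresholds. They bound the distribution of the stopping time from both sides, optimize the quantile curve numerically, and break ties at random when there are atoms. Harb \cite{Harb} gives simpler proofs of their key lemmas. The framework of Feng et al.\ \cite{FJWX} expresses the profit through integrals of the probability that the algorithm is still running at time $t$. In the proof below, the stopping time enters only through one number, the expected price.

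\section{The Algorithm and its Analysis}\label{sec_alg}

Let $U_i=\alpha_{\sigma^{-1}(i)}$ be the threshold that \textsc{Uniform} assigns to $X_i$. Sorting independent uniform numbers and then shuffling them uniformly restores their joint distribution. Hence $U_1,\ldots,U_n$ are uniform on $[0,1]$, and independent of each other and of the samples. (This is the usual device of random arrival times \cite{EHKS,CSZ}.) With probability one they are distinct and positive, and the samples arrive in decreasing order of $U_i$.

With the convention $\max\emptyset=0$, define the \textit{price} and the \textit{price without $i$} by
\[P=\max\{U_j:U_j\leq X_j\}\qquad\text{and}\qquad P_i=\max\{U_j:U_j\leq X_j,\ j\neq i\}\text{.}\]
Then $P_i\leq P\leq\min(V,1)\leq\min(X,1)$, and
\begin{equation}\label{eqn_pick}
X_i\text{ is picked}\quad\Longleftrightarrow\quad P_i<U_i\leq X_i\text{.}
\end{equation}
If $X_i$ is picked then $P=U_i$, and otherwise $P=P_i$.

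\subsection{Analysis of the profit above 1}

\begin{lemma}\label{lem_above}
$\E[(V-1)^+]\geq(1-\mu)(1-\E[P])$.
\end{lemma}

\begin{proof}
By (\ref{eqn_pick}), a sample $X_i>1$ is picked exactly when $U_i>P_i$. Since $X_i$, $U_i$, and $P_i$ are independent, the event $U_i>P_i$ is independent of $X_i$ and has probability $1-\E[P_i]\geq1-\E[P]$. Therefore,
\[\E[(V-1)^+]\geq(1-\E[P])\sum_{i=1}^n\E[(X_i-1)^+]\geq(1-\E[P])\cdot\E[(X-1)^+]\text{.}\qedhere\]
\end{proof}

\subsection{Analysis of the profit below 1}

Let $I$ be the smallest index with $X_I=X$. Put $Y=P_I$ and $Z=\min(X,1)-Y\geq0$.

\begin{lemma}\label{lem_below}
$\E[\min(V,1)]\geq\E[Y+Z^2]$ and $\E[P]=\E[Y+Z^2/2]$.
\end{lemma}

\begin{proof}
Condition on all the samples, which fixes $I$, and then on $U_j$ for all $j\neq I$. Now $Y$ and $Z$ are fixed, while $U_I$ is still uniform on $[0,1]$. By (\ref{eqn_pick}), $X_I$ is picked exactly when $U_I\in(Y,Y+Z]$, which has probability $Z$. In that event $\min(V,1)=Y+Z$, and $P=U_I$ has mean $Y+Z/2$. Otherwise $\min(V,1)\geq P=Y$. Taking expectations gives both claims.
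\end{proof}

\subsection{The Overall Competitive Ratio}

\begin{proof}[Proof of Theorem \ref{thm_alg}]
Add the two parts of the profit, apply Lemmas \ref{lem_above} and \ref{lem_below}, and substitute $\E[Y]=\mu-\E[Z]$. This gives
\begin{align*}
\alg&\geq\E[Y+Z^2]+(1-\mu)\left(1-\E[Y+Z^2/2]\right)\\
&=1-\mu+\mu^2+\E\left[\frac{1+\mu}{2}Z^2-\mu Z\right]\geq f(\mu)\text{,}
\end{align*}
because the quadratic in brackets is smallest at $Z=\mu/(1+\mu)$. Hence $\alg\geq c^*$.

To bound $c^*$, note that $(1+\mu)(4+9\mu)-25\mu=(2-3\mu)^2\geq0$, so $\frac{\mu}{1+\mu}\leq\frac{4+9\mu}{25}$. Thus, for every $\mu\in[0,1]$,
\[f(\mu)\geq1-\frac{27}{25}\mu+\frac{41}{50}\mu^2=\frac{1321}{2050}+\frac{41}{50}\left(\mu-\frac{27}{41}\right)^2>0.644\text{.}\qedhere\]
\end{proof}

The guarantee also holds for a deterministic algorithm that knows the distributions. Indeed, $\alg$ is an average over threshold sequences, so on each instance some fixed sequence earns at least $\alg$. The same averaging step is used in \cite{ACK}.

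\section{A Matching Hardness Result for Uniform Thresholds}\label{sec_hardness}

The proof above suggests its own worst case: $Y$ and $Z$ should be essentially constant, and the part above $1$ should come from a rare event.

\begin{proof}[Proof of Theorem \ref{thm_hardness}]
Fix $m\in(0,1)$, and let $z=m/(1+m)$ and $y=m-z>0$. For $n\geq3$, consider the following instance, which has $\E[X]=1$.
\begin{itemize}
\item $X_1$ equals $m+n(1-m)\geq1$ with probability $1/n$, and $0$ otherwise.
\item $X_2$ always equals $m$.
\item $X_3,\ldots,X_n$ always equal $y$.
\end{itemize}
Let $W=\max\{U_j:j\geq3,\ U_j\leq y\}$. For $0<\delta<y$ we have $\Pr[W<y-\delta]=(1-\delta)^{n-2}$, so the bounded variable $W$ tends to $y$ in probability as $n\to\infty$.

We have $P_1=U_2$ if $W<U_2\leq m$, and $P_1=W$ otherwise. Hence $\E[P_1]=\E[W+(m-W)^2/2]$, which tends to $y+z^2/2$. By (\ref{eqn_pick}), the contribution of $X_1$ to $\alg$ is $(1-m+m/n)(1-\E[P_1])$. Since $X_2$ is picked only if $W<U_2\leq m$, the other variables together contribute at most $y+z(m-\E[W])$. Therefore,
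\[\limsup_{n\to\infty}\alg\leq(1-m)\left(1-y-\frac{z^2}{2}\right)+y+z^2=f(m)\text{.}\]
As $f$ is continuous, its infimum over $(0,1)$ is $c^*$, and the theorem follows.
\end{proof}

\section{Concluding Remarks}

A price that falls linearly from the expected maximum to zero is enough to surpass $1-1/e$. Its competitive ratio is exactly $c^*$, and $0.644<c^*\leq f(2/3)=29/45<0.645$. Theorem \ref{thm_hardness} shows that a better ratio, such as those of \cite{FJWX,Li}, needs a different algorithm. It would be interesting to know whether a ratio near $0.7$ also has a proof of a few lines.

\end{document}
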